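# Gomory-Hu in Random Order: A Short Proof of the Near-Quadratic Bound for Simple Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abboud, Krauthgamer and Trabelsi (FOCS 2021) proved that a Gomory-Hu tree of a simple $n$-node graph, and with it All-Pairs Max-Flow, can be computed in randomized time $n^{2+o(1)}$. We give a short proof, which yields a Las Vegas algorithm with running time $\tilde O(n^2)$. The algorithm is the classical one of Gomory and Hu, with the nodes inserted in random order and each cut computed against an enlarged sink. Apart from paths of length at most two, its flow computations route $O(n\log n)$ units in total, in expectation. The reason is that all but $3n$ edges of a simple graph join siblings in its Gomory-Hu tree. The only results on cuts and flows that we use without proof, beyond textbook facts, are the Nagamochi-Ibaraki forest decomposition and the Karger-Levine single-pair flow algorithm.

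## 1 Introduction

How much more does it cost to find a minimum cut for every pair of nodes than for one pair? We consider this question for a simple graph $G=(V,E)$, meaning an undirected graph with unit capacities and no loops or parallel edges. We write $n=|V|$ and $m=|E|$.

A *Gomory-Hu tree* of $G$ is an edge-weighted tree on $V$ with the following property. For all $s\ne t$, deleting a lightest edge of the $s$–$t$ path splits $V$ into a minimum $(s,t)$-cut of $G$, whose value is the weight of that edge. Gomory and Hu [GH61] built such a tree from $n-1$ minimum-cut computations. Given the tree, one traversal from each node solves All-Pairs Max-Flow (APMF) in $O(n^2)$ time.

In dense graphs the construction took at least cubic time for sixty years. Abboud, Krauthgamer and Trabelsi first broke this bound [AKT21a], and then reached $n^{2+o(1)}$ in the main theorem of [AKT21b]. Their proof combines expander decompositions with demands, isolating cuts, partial trees obtained by tree packing, edge perturbation, a recursion on random pivots, and an interior-point flow algorithm.

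**Question 1.1.** Can the original algorithm, which finds one cut at a time, be made to run in near-quadratic time?

**Main Result.** We show that it can.

**Theorem 1.2.** *A Gomory-Hu tree of a simple graph on $n$ nodes can be constructed, and APMF solved, by a Las Vegas algorithm in expected time $\tilde O(n^2)$. Hence, for every constant $\gamma$, both tasks can be done in worst-case time $\tilde O(n^2)\le n^{2+o(1)}$ with success probability at least $1-n^{-\gamma}$.*

This contains the main theorem of [AKT21b]. The time bound itself is known [AKL+22], and the contribution here is the proof. Some fast flow algorithm has to enter, since the theorem covers the single-pair problem. We use that of Karger and Levine [KL15], whose bound for *one* pair in a dense simple graph is already $\tilde O(n^2)$.

### 1.1 Prior Work

**Other Proofs.** Li, Panigrahi and Saranurak [LPS21] obtained $n^{2+o(1)}$ independently, and Zhang [Zha21] obtained $\tilde O(n^2)$ assuming near-linear max-flow. Both use expander decompositions and isolating cuts [LP20, AKT21a], as does the improvement for sparser graphs in [AKT22]. Algorithms based on guide trees handle weighted graphs, in time $\tilde O(n^2)$ [AKL+22] and $m^{1+o(1)}$ [ALPS23, AKL+25].

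The simplest earlier route that we know of is the preprint of Probst Gutenberg, Kyng, Yuan and Yuan [GKYY25]. It reduces the unweighted problem to polylogarithmically many max-flows, using isolating cuts of sampled terminals inside a recursion on contracted graphs. (This description is from memory and from the account in [KK26].) To give a near-quadratic bound, that reduction must be combined with a general-purpose flow algorithm such as [BLL+21] or [CKL+22].

Our proof is specific to simple graphs, and it dispenses with the framework these works share. It has no recursion to balance, no single-source problem, no isolating cuts, no expanders and no tie-breaking. Every flow it computes has value less than $n$.

**Borrowed Ideas.**

- Lemma 2.1 is the Gomory-Hu step in the contraction-free form due to Gusfield [Gus90].
- Merging processed nodes into the sink goes back to Matula [Mat87] and Hao and Orlin [HO94]. It was applied to Gomory-Hu trees by Goldberg and Tsioutsiouliklis [GT01] and by Kolmogorov [Kol22], who also studies random orders.
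- Routing short paths for free, and charging the others to nodes that the sink does not yet dominate, follows Matula's edge-connectivity algorithm [Mat87].
- Removing the source from a minimum cut, so that what remains is a better-behaved cut, appears in [AKT22, KK26]. Lemma 4.1 is a variant.
- The two facts behind Theorem 3.1 are known: the weight of the tree is a sum of tree distances (cf. [Hu74]), and it is at most $2m$ (see e.g. [BP20]). Related structural results for simple graphs appear in [LS17, AKT21b, AKT22].

We have not seen Theorem 3.1 elsewhere, nor its use to bound the cost of a random insertion order.

### 1.2 Technical Overview

**One Star.** Suppose that the Gomory-Hu tree is a star, and insert the nodes one at a time. When a leaf $v$ arrives, all earlier nodes of at least its degree can be merged into one sink $K$ without changing the value of its cut. Each neighbor $x$ of $v$ that is adjacent to $K$ gives a flow path $v,x,K$ at no cost. Roughly, we only have to pay for the other neighbors, and Lemma 4.1 sets the price at $\tilde O(n)$ each.

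Now fix $x$. We pay for it only when an arriving neighbor of $x$ has one of the two highest degrees among the neighbors of $x$ so far. In a random order this happens $O(\log n)$ times in expectation, so the total time is $\tilde O(n^2)$.

**Any Tree.** A rooted tree is a union of stars, one for each family of siblings. By Theorem 3.1, at most $3n$ edges of $G$ fail to stay within a family. We pay for all of these outright and apply the argument above to the rest. In particular, the hidden star centers, whose detection is the central difficulty in [AKT21b], are never searched for. They are just expensive insertions.

The algorithm does not know the tree, so it does not know the right sink either. It tries smaller and smaller sinks, doubling its budget each time, until the cut it finds is certified to be optimal.

## 2 Preliminaries

Let $\delta(S)$ be the number of edges leaving $S\subseteq V$. A *$(v,K)$-cut* is a set that contains the node $v$ and is disjoint from the set $K$. When $K=\{u\}$ we call it a $(v,u)$-cut. Let $\lambda(v,u)$ be the minimum value of a $(v,u)$-cut, with $\lambda(u,u)=\infty$. We use the standard inequalities

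$$\lambda(x,z)\ge\min\{\lambda(x,y),\lambda(y,z)\},\tag{1}$$

$$\delta(A\cup B)+\delta(A\cap B)\le\delta(A)+\delta(B),\qquad \delta(A\setminus B)+\delta(B\setminus A)\le\delta(A)+\delta(B).\tag{2}$$

### 2.1 Growing the Tree One Node at a Time

A *partial tree* on $P\subseteq V$ consists of a tree on $P$ and a partition of $V$ into parts $V_u\ni u$, one for each $u\in P$. We require that for every tree edge $ab$, the union of the parts on the side of $a$ is a minimum $(a,b)$-cut. The edge gets weight $\lambda(a,b)$.

For distinct $s,t\in P$, a lightest edge on the $s$–$t$ path gives a minimum $(s,t)$-cut. Indeed, its cut separates $s$ from $t$, and its weight is at most $\lambda(s,t)$ by (1). So a partial tree on $V$ is a Gomory-Hu tree.

**Lemma 2.1** ([GH61, Gus90]). *Consider a partial tree on $P$, a node $p\in P$, and a node $v\in V_p\setminus\{p\}$.*

*(a) For every $u\in P$ we have $\lambda(v,u)=\min\{\lambda(v,p),\lambda(p,u)\}$.*

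*(b) Given any minimum $(v,p)$-cut $S$ of $G$ and its value, a partial tree on $P\cup\{v\}$ can be built in $O(n)$ time.*

*Proof.* (a) Assume $u\neq p$. The tree gives a minimum $(p,u)$-cut that contains $V_p$, so $\lambda(v,u)\le\lambda(p,u)$. By (1), it follows that $\lambda(v,p)\ge\min\{\lambda(v,u),\lambda(u,p)\}=\lambda(v,u)$. This proves "$\le$", and (1) gives "$\ge$".

(b) For each tree neighbor $a$ of $p$, let $B_a$ be the minimum $(a,p)$-cut given by the edge $ap$. These sets partition $V\setminus V_p$.

- If $a\in S$, then $S\cap B_a$ is an $(a,p)$-cut, so $\delta(S\cup B_a)\le\delta(S)$ by (2).
- If $a\notin S$, then $B_a\setminus S$ is an $(a,p)$-cut, so $\delta(S\setminus B_a)\le\delta(S)$ by (2).

Making these replacements for each $a$ in turn shows that $S^*=(S\cap V_p)\cup\bigcup_{a\in S}B_a$ is a minimum $(v,p)$-cut.

Move $S\cap V_p$ to a new part $V_v$, replace each tree edge $ap$ with $a\in S$ by $av$, and add the edge $vp$. The new edge gives the cut $S^*$, and every other edge keeps its cut. It remains to check the replaced edges. If $a\in S$, then $S$ separates $a$ from $p$, so $\lambda(a,p)\le\lambda(v,p)$. Part (a) then gives $\lambda(a,v)=\lambda(a,p)=\delta(B_a)$. ∎

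### 2.2 Nagamochi-Ibaraki Forests

**Theorem 2.2** ([NI92]). *In $O(m+n)$ time one can partition $E$ into $F_1,F_2,\dots$ so that each $F_j$ is a maximal forest of $G-(F_1\cup\dots\cup F_{j-1})$.*

Call the connected components of $G-(F_1\cup\dots\cup F_h)$ the *$h$-blocks*. At most $hn$ edges of $G$ join different $h$-blocks. Moreover,

$$\text{every set } X \text{ with } \delta(X)\le h \text{ is a union of } h\text{-blocks.}\tag{3}$$

To see this, take an edge outside $F_1\cup\dots\cup F_h$. By maximality its ends are connected in each of these $h$ forests, so any cut that it crosses has at least $h+1$ edges.

We precompute the $4k$-blocks, and the list of edges between them, for every power of two $k<2n$. This takes $O(n^2\log n)$ time.

### 2.3 Flows of Small Value

**Theorem 2.3** ([KL15]). *In an undirected graph with $N$ nodes, $M$ edges and integer capacities, a maximum $(s,t)$-flow can be computed in expected time $\tilde O(M+N(f+1))$, where $f$ is its value.*

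One search of the residual graph verifies that the flow is maximum and gives a minimum cut, so the answer is always correct.

## 3 A Structural Result: Almost All Edges Join Siblings

Let $T$ be a Gomory-Hu tree of $G$, rooted at any node $r$. Two distinct nodes are *siblings* if they have the same parent. For $v\ne r$, let $D_v$ consist of $v$ and its descendants, and let $w(v)=\delta(D_v)$ be the weight of the edge from $v$ to its parent.

**Theorem 3.1.** *If $G$ is simple, then at most $3n$ of its edges join nodes that are not siblings in $T$.*

*Proof.* Let $d(x,y)$ be the number of edges on the $x$–$y$ path in $T$. An edge $xy\in E$ crosses exactly $d(x,y)$ of the cuts $D_v$. Also $w(v)\le\deg(v)$, because $\{v\}$ separates $v$ from its parent. Therefore

$$\sum_{xy\in E}d(x,y)=\sum_{v\ne r}w(v)\le 2m.$$

So $d$ averages at most $2$ over $E$, and the edges with $d\ge3$ cannot outnumber those with $d=1$. Since $G$ is simple, fewer than $n$ edges have $d=1$. An edge with $d=2$ joins either two siblings or a node and its grandparent, and fewer than $n$ edges are of the second kind. ∎

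## 4 The Near-Quadratic Algorithm

This section proves Theorem 1.2. We first bound the cost of one cut, and then the cost of the whole tree.

### 4.1 A Single Cut against a Large Sink

For $v\notin K$, call a neighbor of $v$ *exposed* if it has at most one neighbor in $K$. Let $q(v,K)$ be the number of exposed neighbors of $v$.

**Lemma 4.1.** *Given a node $v$, a nonempty set $K\not\ni v$, and a power of two $k<2n$ with $q(v,K)\le k$, a minimum $(v,K)$-cut and its value can be found in expected time $\tilde O(nk)$.*

*Proof.* Let $S$ be a minimum $(v,K)$-cut and let $X=S\setminus\{v\}$. Let $a$ be the number of neighbors of $v$ in $X$, and let $b$ be the number of edges between $X$ and $V\setminus S$.

Comparing $S$ with the cut $\{v\}$ gives $\deg(v)-a+b=\delta(S)\le\deg(v)$, so $b\le a$. At least $a-k$ nodes of $X$ have two edges into $K$, so $b\ge2(a-k)$. Hence $a\le 2k$ and

$$\delta(X)=a+b\le4k.$$

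By (3), $X$ is a union of $4k$-blocks, and none of these meets $K\cup\{v\}$.

Form a multigraph $H$ from $G$ as follows. Take all nodes of the $4k$-blocks that meet $K\cup\{v\}$, except $v$ itself, and merge them into a sink $t$. Merge each remaining block into a single node, and discard loops. Every $(v,t)$-cut of $H$ expands to a $(v,K)$-cut of $G$ with the same value, and $S$ arises in this way. So it suffices to find a minimum $(v,t)$-cut of $H$. Each edge of $H$ either joins different blocks or is incident to $v$. Thus $H$ has $O(nk)$ edges and can be built in $O(nk)$ time.

Next, delete all edges $vt$. For every other node $y$ of $H$, delete pairs of edges $vy,yt$ as long as both exist. Each deleted path lowers the value of every $(v,t)$-cut by exactly one, so the minimum cuts do not change.

A neighbor of $v$ in the block $y$ that is not exposed contributed one edge $vy$ and at least one edge $yt$. So the surviving edges $vy$ are no more numerous than the exposed neighbors in $y$. Hence $v$ now has degree at most $k$, and Theorem 2.3 finds a minimum cut in expected time $\tilde O(nk)$. ∎

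### 4.2 From a Single Cut to All Pairs via Random Insertion

**The Algorithm.** Order the nodes uniformly at random. Start with the partial tree on the first node, whose part is $V$. Insert the other nodes in order, keeping a table of $\lambda$ on the set $P$ of inserted nodes.

To insert $v$, let $p\in P$ be the node with $v\in V_p$, and define

$$K_\tau=\{u\in P:\lambda(p,u)\ge\tau\}\qquad(\tau=0,1,\dots,n).$$

These sets shrink from $K_0=P$ to $K_n=\{p\}$, so $q(v,K_\tau)$ is nondecreasing in $\tau$.

> 1. For $k=1,2,4,\dots$ do:
>    - Find the largest $\tau$ with $q(v,K_\tau)\le k$. If there is none, go on to the next $k$.
>    - Compute a minimum $(v,K_\tau)$-cut $S$ by Lemma 4.1.
>    - If $\delta(S)\le\tau$, accept $S$ and leave the loop.
> 2. Use $S$ to extend the table by Lemma 2.1(a) and the tree by Lemma 2.1(b).

**Correctness.** Call $\sigma\in\{0,\dots,n\}$ *safe* if some $(v,K_\sigma)$-cut has value at most $\sigma$. The cut $\{v\}$ shows that $\sigma=n$ is always safe.

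**Claim 4.2.** *An accepted cut is a minimum $(v,p)$-cut. If $\sigma$ is safe, a cut is accepted no later than the first round with $k\ge q(v,K_\sigma)$.*

*Proof.* An accepted $S$ is a $(v,p)$-cut because $p\in K_\tau$. A lighter $(v,p)$-cut would have value less than $\tau$, so it could not separate $p$ from any node of $K_\tau$. It would then be a $(v,K_\tau)$-cut lighter than $S$, which is impossible.

In a round with $k\ge q(v,K_\sigma)$ we have $\tau\ge\sigma$. Then $K_\tau\subseteq K_\sigma$, and so $\delta(S)\le\sigma\le\tau$. ∎

Taking $\sigma=n$ shows that the loop ends with $k<2n$. By Lemma 2.1, the algorithm always outputs a Gomory-Hu tree, and its table solves APMF.

**Running-Time Analysis.** We begin with the bookkeeping.

**Claim 4.3.** *With $\tilde O(n)$ update time per insertion, each round can find its $\tau$ in $\tilde O(n)$ time.*

*Proof.* By (1), the relation $\lambda\ge\tau$ splits $P$ into equivalence classes, which we call $\tau$-classes. The class of $p$ is $K_\tau$. We keep $P$ in a list in which every $\tau$-class, for every $\tau$, is an interval.

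To maintain this, put $v$ directly after the last node of $K_\mu$, where $\mu=\lambda(v,p)$. By Lemma 2.1(a), for $\tau\le\mu$ the node $v$ joins the class $K_\tau\supseteq K_\mu$, and it sits next to a member of that class. For $\tau>\mu$ it forms a class by itself, and it sits at the boundary of a $\mu$-class, which no $\tau$-class crosses.

Store the list in a balanced binary tree in which each subtree holds the sum of the adjacency vectors of its nodes. An insertion or an interval sum takes $O(\log n)$ vector additions, hence $O(n\log n)$ time. The ends of the interval $K_\tau$ are found by scanning the list, using the table. The sum over this interval tells how many neighbors each node has in $K_\tau$, which gives $q(v,K_\tau)$. Binary search now finds $\tau$. ∎

Since $k$ doubles in each round, Lemma 4.1 and Claims 4.2 and 4.3 show that inserting $v$ takes expected time

$$\tilde O\big(n\cdot(1+q(v,K_\sigma))\big)\quad\text{for every safe }\sigma.\tag{4}$$

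To bound the sum of these costs, fix a rooted Gomory-Hu tree $T$ before the order is drawn, and use the notation of Section 3. It need not be the tree that the algorithm builds.

Let $W(v)$ be the set of siblings $u$ of $v$ that are inserted before $v$ and have $w(u)\ge w(v)$. Call a neighbor $x$ of $v$ in $G$ *free for $v$* if it is a sibling of $v$ and has at least two neighbors in $W(v)$. Let $c(v)$ be the number of neighbors of $v$ that are not free for $v$. This number depends on the order, but on no other random choice.

**Claim 4.4.** *When $v$ is inserted, some safe $\sigma$ satisfies $q(v,K_\sigma)\le2c(v)$.*

*Proof.* If $c(v)\ge\deg(v)/2$, take $\sigma=n$. Otherwise more than half of the neighbors of $v$ are free. In particular, $v$ is not the root and $W(v)\ne\emptyset$. Take $\sigma=w(v)$.

For $u\in W(v)$, the $v$–$u$ path in $T$ has two edges, of weights $\sigma$ and $w(u)\ge\sigma$. So $\lambda(v,u)=\sigma$, and Lemma 2.1(a) gives

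$$\lambda(p,u)\ge\sigma\qquad\text{and}\qquad\lambda(v,p)\ge\sigma.$$

The first inequality says that $W(v)\subseteq K_\sigma$. Hence no free neighbor is exposed, and $q(v,K_\sigma)\le c(v)$.

The second inequality and (1) give $\lambda(v,y)\ge\sigma$ for all $y\in K_\sigma$. More than half of the neighbors of $v$ are its siblings, and these lie outside $D_v$. Therefore

$$\delta(D_v\setminus\{v\})<\delta(D_v)=\sigma,$$

and so $D_v\setminus\{v\}$ contains no node of $K_\sigma$. Thus $D_v$ is a $(v,K_\sigma)$-cut of value $\sigma$, and $\sigma$ is safe. ∎

**Claim 4.5.** $\mathbb E\big[\sum_v c(v)\big]=O(n\log n)$.

*Proof.* We count the ordered pairs $(v,x)$ such that $vx\in E$ and $x$ is not free for $v$. By Theorem 3.1, at most $6n$ such pairs consist of non-siblings.

For the others, fix $x$. List its siblings that are adjacent to it in $G$ as $v_1,v_2,\dots$, in a fixed order with $w(v_1)\ge w(v_2)\ge\cdots$. If two of $v_1,\dots,v_{j-1}$ are inserted before $v_j$, then both lie in $W(v_j)$, and $x$ is free for $v_j$. This fails only if $v_j$ is inserted first or second among $v_1,\dots,v_j$, which has probability at most $2/j$. Summing over $j$ and $x$ gives

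$$\mathbb E\Big[\sum_v c(v)\Big]\le 6n+2n(1+\ln n).\qquad∎$$

*Proof of Theorem 1.2.* The preprocessing takes $O(n^2\log n)$ time. Given the order and the execution so far, (4) and Claim 4.4 bound the expected time to insert $v$ by $\tilde O(n(1+c(v)))$. By Claim 4.5, the expected total time is $\tilde O(n^2)$.

For the worst-case statement, abort a run once it exceeds twice this bound, and start again with fresh randomness. By Markov's inequality, $\lceil\gamma\log_2n\rceil$ runs all abort with probability at most $n^{-\gamma}$. ∎

## 5 Conclusion

In a simple graph, the $n-1$ cuts of the Gomory-Hu algorithm can be found one after another at an expected amortized cost of $\tilde O(n)$ each. Simplicity of the graph is essential to Theorem 3.1, so the argument does not reach the weighted results of [AKL+22, ALPS23]. It also does not address the derandomization in [AKT21b], which was since strengthened in [AKL+25]. Outside the flow subroutine, however, randomness is used only in Claim 4.5.

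**Open Question 5.1.** Can an insertion order of total cost $\tilde O(n^2)$ be chosen by a simple deterministic rule?
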